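# A short proof that collapses induce shellings and sheddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnard, Skotnica and Tancer proved that if every link of a pure simplicial complex $K$ becomes collapsible after removing some facets, then $\operatorname{sd}^2K$ is star decomposable in vertices, vertex decomposable and shellable. We give a short, self-contained proof of all three conclusions. The idea is to carry an extra join factor $Z$ through the induction and to write down one explicit order on the vertices of $\operatorname{sd}K*Z$.

## 1. Introduction

Call a pure simplicial complex $K$ **HRC** (hereditarily removal-collapsible) if the link of every face, including the empty face, either equals $\{\emptyset\}$ or becomes collapsible after some of its facets are removed.

**Theorem 1** (Magnard–Skotnica–Tancer [6]). *If $K$ is HRC, then its second barycentric subdivision $\operatorname{sd}^2K$ is star decomposable in vertices, vertex decomposable and shellable.*

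**Previous work.** Hachimori [5] proved that a pure 2-dimensional complex $K$ is HRC if and only if $\operatorname{sd}^2K$ is shellable. This was used to prove that shellability is NP-complete [4]. Adiprasito and Benedetti [1] proved that $\operatorname{sd}^2K$ is shellable under a different hypothesis, namely that $K$ is a rectilinear triangulation of a convex polytope.

The only proof of Theorem 1 known to me is the original one. In the numbering of the arXiv version of [6], it has three parts.

1. It introduces star decomposability and shows that it implies vertex decomposability (Sections 3–4).
2. It introduces star decomposability in vertices and proves two different theorems about joins (Propositions 12 and 14). The second rests on Lemma 15, which uses the first part, the homotopy type of shellable complexes, and a Mayer–Vietoris sequence.
3. It applies these tools in a further induction along the collapses (Section 6).

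**What is new.** The contribution is the proof, and specifically Proposition 3. Its single induction, which amounts to checking a six-row table, replaces both join theorems, the homological lemma and the final induction. Proposition 4 then gives vertex decomposability directly, with no use of general star decomposability. The proof uses no topology and relies on no outside result.

**What is borrowed.** Ordering the faces of $K$ along a collapse, and the resulting description of the earlier neighbours of a face, come from [5, 6]. Our "good orders" are the recursive atom orderings of Björner and Wachs [2], specialised to simplicial complexes. The vertex decomposability in Proposition 4 is known in greater generality ([3, Theorem 11.6] and [6, Theorem 7]), and coning off a decomposition of a link also appears in [1]. We prove the case we need in full.

## 2. Preliminaries

Complexes are finite and contain the empty face. The complex $\{\emptyset\}$ is the simplex of dimension $-1$ and is the unit for the join $*$. We write $V(K)$ for the set of vertices and $F(K)$ for the set of nonempty faces of $K$. For a nonempty face $\omega$, we write $\partial\omega$ for the complex of its proper subsets.

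The barycentric subdivision $\operatorname{sd}K$ has vertex set $F(K)$, and its faces are the chains under inclusion. A chain through $\omega\in F(K)$ splits into the parts below and above $\omega$. Identifying each $\eta\supsetneq\omega$ with $\eta\setminus\omega$, we get

$$
\operatorname{lk}(\omega,\operatorname{sd}K)=\operatorname{sd}\partial\omega*\operatorname{sd}\operatorname{lk}(\omega,K). \tag{1}
$$

Throughout, $\operatorname{sd}K*Z$ means $(\operatorname{sd}K)*Z$.

An *elementary collapse* $(\sigma,\tau)$ removes a nonempty face $\sigma$ together with a face $\tau$ that is the only face properly containing $\sigma$. A complex is *collapsible* if elementary collapses reduce it to a vertex.

Suppose that, after a set $\Phi$ of facets is removed, $K$ collapses to a vertex $v$ by the successive collapses $(\sigma_s,\tau_s),\dots,(\sigma_1,\tau_1)$. Put

$$
C=(v,\tau_1,\sigma_1,\dots,\tau_s,\sigma_s)
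$$

and order $\Phi$ arbitrarily. The concatenation $(C,\Phi)$ lists $F(K)$, and we call it a **building list** of $K$. For $K=\{\emptyset\}$, both $C$ and $\Phi$ are empty. Every HRC complex has a building list.

The following facts are standard.

**Lemma 2.**

1. *Links in an HRC complex are HRC.*
2. *The boundary $\partial\tau$ of a simplex is HRC. If $\dim\tau\ge1$ and $\sigma$ is a facet of $\partial\tau$, then $\partial\tau$ has a building list with $\Phi=\{\sigma\}$.*
3. *An HRC complex has a building list starting with any prescribed vertex $w$.*

*Proof.* (1) A link in a link is a link.

(2) Removing $\sigma$ from $\partial\tau$ leaves a cone over $\partial\sigma$. A cone collapses to its apex $a$, by removing the pairs $(\eta,\eta\cup\{a\})$ for the nonempty faces $\eta$ of its base in order of decreasing dimension. Every link in $\partial\tau$ is again the boundary of a simplex.

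(3) In dimension 0, put all other vertices in $\Phi$. In higher dimension no facet is a vertex, so it suffices to show that a collapsible complex $M$ collapses to any of its vertices $w$. Induct on the number of faces. Let $(\sigma,\tau)$ be the first step in collapsing $M$ to a vertex, and let $M'$ be the result of that step. If $\sigma\ne\{w\}$, apply induction to $M'$. Otherwise $M$ is $M'$ with a pendant edge $\tau=\{u,w\}$ attached at $u$. Collapse $M'$ to $u$ by induction, and then collapse the edge to $w$. ∎

## 3. Good orders

Let $L$ be a pure complex with a linear order on $V(L)$. For a vertex $x$, let $E_L(x)$ be its set of **earlier neighbours**, that is, the vertices of $\operatorname{lk}(x,L)$ that precede $x$.

**Definition.** The order is **good** if, for every vertex $x$:

- **(G1)** $E_L(x)$ is an initial segment, possibly empty, of some good order of $\operatorname{lk}(x,L)$;
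- **(G2)** $E_L(x)\ne\emptyset$, unless $x$ is the first vertex or $\dim L=0$.

This is a recursion on dimension. In dimensions $-1$ and $0$, every order is good.

**Proposition 3.** *Let $K$ be an HRC complex with a building list $(C,\Phi)$. Let $Z$ be a pure complex with a good order $z_1,\dots,z_n$. Then*

$$
C,\ z_1,\ \Phi,\ z_2,\dots,z_n \tag{2}
$$

*is a good order of $L=\operatorname{sd}K*Z$. If $Z=\{\emptyset\}$, the $z_j$ are omitted, here and in the proof.*

*Proof.* We induct on $\dim L$. If $K=\{\emptyset\}$ there is nothing to prove, and this covers $\dim L=-1$. So let $K\neq\{\emptyset\}$ and $C=(v,\tau_1,\sigma_1,\dots,\tau_s,\sigma_s)$.

For $\omega\in F(K)$, put $Z_\omega=\operatorname{sd}\operatorname{lk}(\omega,K)*Z$. Since $\dim Z_\omega<\dim L$, induction and Lemma 2 show:

> $(\dagger)$ $Z_\omega$ has a good order. If $w$ is a vertex of $\operatorname{lk}(\omega,K)$, this order can be chosen to start with $w$.

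By (1), the vertex links of $L$ are

$$
\operatorname{lk}(\omega,L)=\operatorname{sd}\partial\omega*Z_\omega,
\qquad
\operatorname{lk}(z_j,L)=\operatorname{sd}K*\operatorname{lk}(z_j,Z).
$$

Each has the form $\operatorname{sd}K'*Z'$, where $K'$ is HRC and $Z'$ has a good order. Take any building list $(C',\Phi')$ of $K'$ and any good order of $Z'$. By induction, the corresponding order (2) on the link is good. Its initial segments include:

- **(a)** the set $C'$;
- **(b)** every set $F(K')\cup B$, where $B$ is an initial segment of the order of $Z'$ that is nonempty unless $Z'=\{\emptyset\}$.

To prove (G1), it therefore suffices to write each $E_L(x)$ in one of these two forms.

Just before the collapse $(\sigma_i,\tau_i)$, the remaining nonempty faces are $v,\tau_1,\sigma_1,\dots,\tau_i,\sigma_i$. They include all nonempty faces of $\tau_i$. Among them, $\tau_i$ is maximal and is the only face properly containing $\sigma_i$. Also, all proper nonempty faces of a facet $\varphi\in\Phi$ lie in $C$. So the earlier neighbours are as follows.

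| $x$ | $K'$ | $Z'$ | $E_L(x)$ | form |
|---|---|---|---|---|
| $v$ | $\{\emptyset\}$ | $Z_v$ | $\emptyset$ | (a) |
| $\tau_i$ | $\partial\tau_i$ | $Z_{\tau_i}$ | $F(\partial\tau_i)\setminus\{\sigma_i\}$ | (a) |
| $z_1$ | $K$ | $\operatorname{lk}(z_1,Z)$ | $C$ | (a) |
| $\sigma_i$ | $\partial\sigma_i$ | $Z_{\sigma_i}$ | $F(\partial\sigma_i)\cup\{\tau_i\}$ | (b) |
| $\varphi\in\Phi$ | $\partial\varphi$ | $Z$ | $F(\partial\varphi)\cup\{z_1\}$ | (b) |
| $z_j,\ j\ge2$ | $K$ | $\operatorname{lk}(z_j,Z)$ | $F(K)\cup E_Z(z_j)$ | (b) |

For $z_1$ use the given building list of $K$, and for $\varphi$ use the given order of $Z$. Three other rows require a choice.

- For $\tau_i$, take $\Phi'=\{\sigma_i\}$, by Lemma 2(2).
- For $\sigma_i$, use $(\dagger)$ to start the order of $Z_{\sigma_i}$ with the vertex $\tau_i\setminus\sigma_i$, which (1) identifies with $\tau_i$.
- For $z_j$ with $j\ge2$, use (G1) for $Z$ to choose an order of $Z'$ with initial segment $E_Z(z_j)$. By (G2) for $Z$, this segment is nonempty unless $Z'=\{\emptyset\}$.

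This proves (G1).

The table also shows that $E_L(x)$ is empty only if $x=v$, or if $x\in\Phi$ is a 0-dimensional facet of $K$ and $Z=\{\emptyset\}$. In the second case $\dim L=0$. This proves (G2). ∎

## 4. From good orders to vertex decompositions

Write $X-x$ for the complex obtained by deleting a vertex $x$ and all faces containing it. Following Provan and Billera [7], a pure $d$-dimensional complex $X$ is **vertex decomposable**, or *$d$-VD* for short, if it is a simplex or has a vertex $x$ such that $X-x$ is $d$-VD and $\operatorname{lk}(x,X)$ is $(d-1)$-VD.

Say that $X$ **$d$-sheds** to $Y$ if $Y$ is obtained from $X$ by deleting zero or more vertices one at a time, each having a $(d-1)$-VD link when it is deleted. We use three standard facts.

- **(V1)** *If $X$ $d$-sheds to a $d$-VD complex, then $X$ is $d$-VD.* Apply the definition to the deletions in reverse order. Purity is automatic, since $X=(X-x)\cup(x*\operatorname{lk}(x,X))$.
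- **(V2)** *A cone over a $d$-VD complex is $(d+1)$-VD.* A cone over a simplex is a simplex, and coning commutes with taking the link or deletion of a vertex of the base.
- **(V3)** *A $d$-VD complex is shellable:* its facets can be ordered so that each one after the first meets the union of the earlier ones in a pure $(d-1)$-complex. Inductively, shell $X-x$ and then append the facets $x*G_1,x*G_2,\dots$, where $G_1,G_2,\dots$ is a shelling of $\operatorname{lk}(x,X)$. The facet $x*G_i$ meets the earlier ones in $G_i\cup\bigcup_{k<i}x*(G_i\cap G_k)$, which is pure of dimension $d-1$.

For $A\subseteq V(L)$, let $N(A,L)$ be the subcomplex of $\operatorname{sd}L$ induced on those faces of $L$ that meet $A$. In particular, $N(V(L),L)=\operatorname{sd}L$.

**Proposition 4.** *Let $L$ be pure of dimension $d\ge0$, and let $A$ be a nonempty initial segment of a good order of $L$. Then $N(A,L)$ is $d$-VD, and $\operatorname{sd}L$ $d$-sheds to it. In particular, $\operatorname{sd}L$ is vertex decomposable.*

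*Proof.* We induct on $d$. For $d=0$ every vertex link is $\{\emptyset\}$, and the claim is clear.

Let $d\ge1$, let $x_1,\dots,x_m$ be the good order, and put $N_j=N(\{x_1,\dots,x_j\},L)$. Then $N_1$ is a cone over $\operatorname{sd}\operatorname{lk}(x_1,L)$, so it is $d$-VD by (G1), induction and (V2). Since $N_m=\operatorname{sd}L$, by (V1) it remains to show that $N_j$ $d$-sheds to $N_{j-1}$ for $j\ge2$.

Put $x=x_j$, and also write $x$ for the vertex $\{x\}$ of $\operatorname{sd}L$. Its link $S$ in $\operatorname{sd}L$ is induced on the faces of $L$ that properly contain $\{x\}$, and $x*S\subseteq N_j$. Let $T\subseteq S$ be induced on those faces that also contain a vertex earlier than $x$. Under (1),

$$
S=\operatorname{sd}\operatorname{lk}(x,L),\qquad T=N\bigl(E_L(x),\operatorname{lk}(x,L)\bigr).
$$

By (G1), (G2) and induction, $T$ is $(d-1)$-VD and $S$ $(d-1)$-sheds to $T$.

Let $\eta_1,\dots,\eta_r$ be the vertices deleted in this shedding, in order. Together with $x$, they are exactly the faces of $L$ whose earliest vertex is $x$. These are the vertices of $N_j$ that are not in $N_{j-1}$. Delete them from $N_j$ in the order $\eta_1,\dots,\eta_r,x$.

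Every neighbour of $\eta_i$ in $N_j$ is a face of $L$ containing $x$. This is clear for a superset of $\eta_i$, and a subset of $\eta_i$ can meet $\{x_1,\dots,x_j\}$ only in $x$. Hence every simplex of $N_j$ through $\eta_i$ lies in $x*S$. When $\eta_i$ is deleted, its link is therefore

$$
x*\operatorname{lk}(\eta_i,\ S-\eta_1-\dots-\eta_{i-1}).
$$

This is a cone over a $(d-2)$-VD complex, so it is $(d-1)$-VD by (V2). When $x$ is finally deleted, its link is $T$, which is also $(d-1)$-VD. ∎

## 5. Proof of Theorem 1

The case $K=\{\emptyset\}$ is trivial. Otherwise, Proposition 3 with $Z=\{\emptyset\}$ shows that every building list of $K$ is a good order of $\operatorname{sd}K$. By Proposition 4, $\operatorname{sd}^2K$ is vertex decomposable. By (V3), it is shellable.

The remaining conclusion is a restatement of the existence of a good order. We recall [6, Definition 10], abbreviating "star decomposable in vertices" to SDV. The pair $(\{\emptyset\},\emptyset)$ is SDV. For $L$ pure of dimension at least 0 and $A\subseteq V(L)$, the pair $(\operatorname{sd}L,A)$ is SDV if $V(L)$ has a linear order $\prec$ such that:

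1. $A$ is a nonempty final segment;
2. for every vertex $x$ but the last, the pair $\bigl(\operatorname{sd}\operatorname{lk}(x,L),\ \{y\in V(\operatorname{lk}(x,L)):y\succ x\}\bigr)$ is SDV;
3. for the last vertex $x$, the complex $\operatorname{sd}\operatorname{lk}(x,L)$ is SDV.

Here a complex $\operatorname{sd}M$ is called SDV if the pair $(\operatorname{sd}M,V(M))$ is SDV.

We claim that $(\operatorname{sd}L,A)$ is SDV if and only if $A$ is a nonempty initial segment of a good order of $L$. In dimension 0, every order is good and satisfies conditions 2 and 3. In higher dimension, reverse $\prec$ and apply the claim inductively to the links. Condition 2 becomes (G1) and (G2) for all vertices but the first, and condition 3 becomes (G1) for the first vertex. This proves the claim.

Taking $L=\operatorname{sd}K$ and $A=V(L)$ shows that $\operatorname{sd}^2K$ is star decomposable in vertices. ∎

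**Remark.** Each feature of the order (2) has a purpose. Putting $C$ before $z_1$ gives the initial segments of form (a), which are needed for the faces $\tau_i$. Putting $\Phi$ before $z_2$ gives those of form (b), which are needed for the free faces $\sigma_i$. Putting $z_1$ before $\Phi$ gives (G2) when $\dim K=0$. In [6], the two kinds of segment are supplied by separate join theorems, and homology is used to show that the hypothesis for the first kind passes to links. Keeping the collapse itself in the induction hypothesis makes that step unnecessary.
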